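\documentclass[12pt, a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\HBD}{\overline{H}^{1}_{BD}(sl(n,\mathbb{F}),r)}

\begin{document}
\title{Belavin--Drinfeld twisted cohomologies for $sl(n,\mathbb{F})$.\\
A short proof of the Stolin--Pop formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
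Let $\LL/\F$ be a quadratic extension of fields of characteristic $0$. Stolin
and Pop showed that the twisted cohomology of a Belavin--Drinfeld $r$-matrix for
$sl(n,\F)$ is a power of $\F^{*}/N_{\LL/\F}(\LL^{*})$, with one factor for each
symmetric string without middlepoint. We give a short self-contained proof, in
which all $n$ and all strings are treated at once. The bijection is explicit:
the class of a cocycle is read off from the first nonzero entries of its
columns. We also show that a condition on the continuous parameter, implicit in
the original proof, is necessary.
\end{abstract}

\section{Introduction}

By the work of Etingof and Kazhdan \cite{EK}, quantum groups with a given
classical limit $\mathfrak{g}$ are governed by Lie bialgebra structures on
$\mathfrak{g}[[\hbar]]$. One is thus led to study Lie bialgebras over
$\mathbb{C}((\hbar))$ and, more generally, over a field $\F$ of characteristic
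zero which is not algebraically closed. Over such a field, one $r$-matrix $r$ of
Belavin and Drinfeld \cite{BD} may give rise to several inequivalent structures.
Those whose classical double is $\mathfrak{g}\otimes\LL$, for a quadratic
extension $\LL$ of $\F$, are counted by the twisted cohomology introduced in
\cite{KKPS1}.

For $sl(n,\F)$, this cohomology was computed by Stolin and Pop
\cite[Theorem 4.16]{SP}. If the admissible triple of $r$ is reversed by the flip
of the Dynkin diagram, their formula reads
\[
\HBD=\bigl(\F^{*}/N_{\LL/\F}(\LL^{*})\bigr)^{str(\Gamma_1,\Gamma_2,\tau)},
\]
where the exponent counts symmetric strings without middlepoint. Their proof
relies on the description of the centralizer of $r$, obtained in \cite{KKPS1}
from a Jordan decomposition, and on the triviality of the untwisted cohomology.
Cocycles are brought to a normal form by induction on $n$. The resulting
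quotient of groups of diagonal matrices is then examined for three kinds of
strings and both parities of $n$.

A reduction to the normal form through $2\times2$ blocks was given later in
\cite{KKPS2}. Pianzola and Stolin \cite{PS} and Karolinsky, Pianzola and Stolin
\cite{KPS} expressed twisted cohomologies, in all types, through the Galois
cohomology of a twisted form of the centralizer. They treat the twisted case
over fields of Laurent series and use Steinberg's theorem. Alsaody and Pianzola
\cite{AP} developed a general approach by descent and solved the classification
problem for Drinfeld--Jimbo structures. We know of no proof of the above formula
over an arbitrary field other than that of Stolin and Pop.

The purpose of this note is to prove the formula directly from the definitions.
The main point is to work with the arrows $\alpha\to\tau\alpha$ of the triple
instead of its strings. To a diagonal matrix $D$ we attach one number
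$\alpha(D)/(\tau\alpha)(D)$ for each arrow. These numbers are independent, they
describe $D$ modulo the centralizer, and the flip merely permutes them. The
quotient then becomes a group of fixed points modulo norms, to which each fixed
arrow contributes one factor. We need no induction on $n$, no untwisted or
Galois cohomology, and not even Hilbert's Theorem 90.

Several ingredients are borrowed. The normal form $QJD$ and the passage to
diagonal matrices come from \cite{KKPS1,SP}. We reach the normal form by
rescaling columns, as is done for untwisted cocycles in
\cite[Lemma 2]{KKPS1}. For the centralizer we use the fact that the Lie bracket
maps $r$ to a regular element, which is known from the study of real Lie
bialgebras, see \cite{AJ} and \cite[Proposition 2.6]{FJ}. All of this is proved
below.

The original statement requires one clarification. The proof in \cite{SP} uses
that the antidiagonal permutation matrix conjugates $r$ to $r^{21}$ (see
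Proposition 4.11 there), and this restricts the continuous parameter of $r$. We
state the restriction explicitly. No generality is lost, since without it there
are no twisted cocycles at all (Section \ref{sec:cont}).

\section{Description of the centralizer}

Let $\F$ be a field of characteristic zero, $\Fb$ its algebraic closure, and
$n\geq2$. For a field $\mathbb{K}$, let $\diag(n,\mathbb{K})$ be the group of
invertible diagonal matrices. We write $\Ad_X$ also for $\Ad_X\otimes\Ad_X$.

Let $\mathfrak{h}\subset sl(n,\Fb)$ be the diagonal Cartan subalgebra and
$\Gamma=\{\alpha_1,\dots,\alpha_{n-1}\}$ the set of simple roots. For a positive
root $\alpha=\alpha_i+\dots+\alpha_{j-1}$ and $D=\diag(x_1,\dots,x_n)$ put
\[
e_\alpha=E_{ij},\qquad e_{-\alpha}=E_{ji},\qquad \alpha(D)=x_i/x_j .
\]
Let $S=\sum_iE_{i,n+1-i}$ and let $s$ be the flip
$\alpha_i\mapsto\alpha_{n-i}$. Then $S^2=I$ and
\begin{equation}\label{flip}
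\Ad_S(e_{\pm\alpha})=e_{\mp s\alpha},\qquad \alpha(SDS)=(s\alpha)(D)^{-1}.
\end{equation}

An \emph{admissible triple} consists of subsets $\Gamma_1,\Gamma_2$ of $\Gamma$
and an isometric bijection $\tau:\Gamma_1\to\Gamma_2$, under whose iterates
every root eventually leaves $\Gamma_1$. Extend $\tau$ additively. For positive
roots, write $\alpha\prec\beta$ if $\beta=\tau^k\alpha$ for some $k\geq1$. In
that case $\alpha$ and $\beta$ have the same height. They are distinct, since
otherwise the simple roots occurring in $\alpha$ would never leave $\Gamma_1$.
Put $c_{\alpha,\beta}=(-1)^{\mathrm{ht}(\alpha)-1}$ if $\tau^k$ reverses the
order of the simple roots occurring in $\alpha$, and $c_{\alpha,\beta}=1$
otherwise. The Belavin--Drinfeld list consists of the tensors
\begin{equation}\label{r}
r=r_0+\sum_{\alpha>0}e_\alpha\otimes e_{-\alpha}
+\sum_{\alpha\prec\beta}c_{\alpha,\beta}\,e_\alpha\wedge e_{-\beta}.
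\end{equation}
The \emph{continuous parameter} $r_0\in\mathfrak{h}\otimes\mathfrak{h}$ is
subject to $(\tau\alpha\otimes1+1\otimes\alpha)(r_0)=0$ for $\alpha\in\Gamma_1$
and to $r_0+r_0^{21}=\Omega_0$, the Cartan part of the Casimir element.

The signs $c_{\alpha,\beta}$ are often absorbed in the root vectors; they appear
when $r$ is written in matrix units, see \cite{Sch}. We use the trace form in
place of the Killing form. This multiplies $r$ by a constant and affects nothing
below.

The \emph{centralizer} of $r$ is the group
$C(r)=\{X\in GL(n,\Fb):\Ad_X(r)=r\}$. Consider the homomorphism
\[
\pi:\diag(n,\Fb)\longrightarrow(\Fb^{*})^{\Gamma_1},\qquad
\pi(D)_\alpha=\frac{\alpha(D)}{(\tau\alpha)(D)} .
\]
Part (a) of the next lemma is due to \cite[Theorems 1 and 2]{KKPS1}, with a
different proof.

\begin{lem}\label{cent}
(a) $C(r)=\Ker(\pi)$.

(b) For any subfield $\mathbb{K}$ of $\Fb$, $\pi$ maps $\diag(n,\mathbb{K})$
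onto $(\mathbb{K}^{*})^{\Gamma_1}$.
\end{lem}

\begin{proof}
(a) Apply the $\Ad$-equivariant map $a\otimes b\mapsto[a,b]$ to \eqref{r}. It
kills $r_0$. It also kills the last sum, because $\alpha-\beta$ is nonzero and,
having height zero, is not a root. Hence the image of $r$ is
\begin{equation}\label{h}
h=\sum_{i<j}(E_{ii}-E_{jj})=\diag(n-1,n-3,\dots,1-n).
\end{equation}
An element of $C(r)$ commutes with $h$, so it is diagonal. A diagonal matrix $D$
fixes $r_0$ and each $e_\alpha\otimes e_{-\alpha}$, and it multiplies the
linearly independent tensors $e_\alpha\wedge e_{-\beta}$, $\alpha\prec\beta$, by
$\alpha(D)/\beta(D)$. These ratios include the coordinates of $\pi(D)$, and each
of them is a product of such coordinates. So $D\in C(r)$ if and only if
$\pi(D)=1$.

(b) The values $\alpha(D)\in\mathbb{K}^{*}$, $\alpha\in\Gamma$, can be
prescribed freely. Given $u\in(\mathbb{K}^{*})^{\Gamma_1}$, prescribe
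$\alpha(D)=u_\alpha u_{\tau\alpha}u_{\tau^2\alpha}\cdots$, where the (possibly
empty) product continues as long as the index lies in $\Gamma_1$. Then
$\pi(D)=u$.
\end{proof}

We will be concerned with $r$-matrices such that
\begin{equation}\label{sym}
s\tau=\tau^{-1}s\qquad\text{and}\qquad \Ad_S(r_0)=r_0^{21}.
\end{equation}
The first equality includes the equality of domains, $\Gamma_1=s(\Gamma_2)$.

\begin{lem}\label{S}
If \eqref{sym} holds, then $\Ad_S(r)=r^{21}$.
\end{lem}

\begin{proof}
Since $\tau^k=s\tau^{-k}s$, the map $(\alpha,\beta)\mapsto(s\beta,s\alpha)$
permutes the pairs $\alpha\prec\beta$, and
$c_{s\beta,s\alpha}=c_{\alpha,\beta}$. By \eqref{flip}, $\Ad_S$ sends
$e_\alpha\otimes e_{-\alpha}$ to $(e_{s\alpha}\otimes e_{-s\alpha})^{21}$ and
$e_\alpha\wedge e_{-\beta}$ to $(e_{s\beta}\wedge e_{-s\alpha})^{21}$. Thus
$\Ad_S(r-r_0)=(r-r_0)^{21}$, and the claim follows.
\end{proof}

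\section{Computation of the twisted cohomologies}\label{sec:main}

Let $\LL=\F(\sqrt d)$, where $d\in\F$ is not a square. Denote the conjugation of
$\LL$ over $\F$ by a bar and fix an extension $\sigma_2\in\Gal(\Fb/\F)$ of it.
Put $N=N_{\LL/\F}(\LL^{*})=\{a\bar a:a\in\LL^{*}\}$.

\begin{defn}[\cite{SP}]\label{def}
A matrix $X\in GL(n,\Fb)$ is a \emph{twisted cocycle} for $r$ if
$X^{-1}\sigma(X)\in C(r)$ for all $\sigma\in\Gal(\Fb/\LL)$ and
$\Ad_{X^{-1}\sigma_2(X)}(r)=r^{21}$. Twisted cocycles $X_1$, $X_2$ are
\emph{equivalent} if $X_2\in GL(n,\F)\,X_1\,C(r)$. The equivalence classes form
the \emph{twisted cohomology} $\HBD$.
\end{defn}

Assume \eqref{sym} throughout this section. By Lemma \ref{S} we have
$\Ad_S(r^{21})=r$, and clearly $C(r^{21})=C(r)$. So $X$ is a twisted cocycle if
and only if
\begin{equation}\label{coc}
X^{-1}\sigma(X)\in C(r)\ \text{ for all }\sigma\in\Gal(\Fb/\LL),\qquad
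X^{-1}\sigma_2(X)S\in C(r).
\end{equation}

For $\alpha\in\Gamma_1$ put $\alpha'=s\tau\alpha\in\Gamma_1$. Then
$\tau\alpha'=s\alpha$, whence $\alpha''=\alpha$. For $D\in\diag(n,\Fb)$ and
$u\in(\Fb^{*})^{\Gamma_1}$ define
\[
D^{\dagger}=S\sigma_2(D)S,\qquad (u^{\dagger})_\alpha=\sigma_2(u_{\alpha'}).
\]
Both operations are multiplicative, and they are involutions on elements with
entries in $\LL$. By \eqref{flip},
$\pi(SDS)_\alpha=(s\tau\alpha)(D)/(s\alpha)(D)=\pi(D)_{\alpha'}$, and therefore
\begin{equation}\label{equiv}
\pi(D^{\dagger})=\pi(D)^{\dagger}.
\end{equation}
In particular $\pi(T)\subset U$, where
\[
T=\{E\in\diag(n,\LL):E^{\dagger}=E\},\qquad
U=\{u\in(\LL^{*})^{\Gamma_1}:u^{\dagger}=u\}.
\]

Finally, let $J=(1+\sqrt d)I+(1-\sqrt d)S$. This matrix is invertible, since its
eigenvalues are $2$ and $2\sqrt d$, and $\overline J=JS$. For $Y\in GL(n,\LL)$,
the equation $\overline Y=YS$ says precisely that $YJ^{-1}$ is fixed by
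conjugation. Thus
\begin{equation}\label{J}
\{Y\in GL(n,\LL):\overline Y=YS\}=GL(n,\F)\,J .
\end{equation}

\begin{lem}\label{normal}
The twisted cocycles are exactly the matrices $X=QJD$ with $Q\in GL(n,\F)$,
$D\in\diag(n,\Fb)$ and $\pi(D)\in U$. For a given cocycle $X$ one may take
$D=\diag(x_1,\dots,x_n)$, where $x_j$ is the first nonzero entry in the $j$-th
column of $X$.
\end{lem}

\begin{proof}
Let $X$ be a twisted cocycle, choose $D$ as indicated, and put $Y=XD^{-1}$. Let
$\sigma\in\Gal(\Fb/\LL)$. By \eqref{coc} and Lemma \ref{cent}(a), both
$\sigma(Y)$ and $\sigma_2(Y)S$ are obtained from $Y$ by rescaling its columns.
But in all three matrices the first nonzero entry of every column is $1$. Hence
$\sigma(Y)=Y=\sigma_2(Y)S$, and \eqref{J} gives $Y=QJ$ with $Q\in GL(n,\F)$.

Now let $X=QJD$ with any $Q\in GL(n,\F)$ and $D\in\diag(n,\Fb)$. Then
\[
X^{-1}\sigma(X)=D^{-1}\sigma(D),\qquad X^{-1}\sigma_2(X)S=D^{-1}D^{\dagger}.
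\]
By Lemma \ref{cent}(a) and \eqref{equiv}, conditions \eqref{coc} mean that
$\pi(D)$ is fixed by $\Gal(\Fb/\LL)$ and by $\dagger$, that is, $\pi(D)\in U$.
\end{proof}

\begin{lem}\label{quot}
The rule $QJD\mapsto\pi(D)$ defines a bijection
\[
\HBD\longrightarrow U/\pi(T).
\]
\end{lem}

\begin{proof}
Cocycles $Q_1JD_1$ and $Q_2JD_2$ are equivalent if and only if
$JE\in GL(n,\F)J$ for some $E\in D_2\,C(r)\,D_1^{-1}$. By Lemma \ref{cent}(a),
this coset consists of all diagonal $E$ with $\pi(E)=\pi(D_2)/\pi(D_1)$. By
\eqref{J}, $JE\in GL(n,\F)J$ means that $E$ has entries in $\LL$ and
$JS\overline E=JES$, that is, $E\in T$. So the cocycles are equivalent if and
only if $\pi(D_2)/\pi(D_1)\in\pi(T)$. This shows that the map is well defined
and injective. It is surjective by Lemmas \ref{cent}(b) and \ref{normal}.
\end{proof}

A \emph{string} is a maximal chain
$\beta_1\xrightarrow{\tau}\cdots\xrightarrow{\tau}\beta_k$ of simple roots. The
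flip $s$ maps strings to strings and reverses their direction. A string mapped
to itself is called \emph{symmetric}. It satisfies $s\beta_j=\beta_{k+1-j}$, so
it contains the \emph{middlepoint} (the simple root fixed by $s$) exactly when
$k$ is odd. We write $str(\Gamma_1,\Gamma_2,\tau)$ for the number of symmetric
strings without middlepoint. Consider the set
\[
\Gamma_0=\{\alpha\in\Gamma_1:\alpha'=\alpha\}
=\{\alpha_i\in\Gamma_1:\tau\alpha_i=\alpha_{n-i}\}.
\]
A root $\beta_j$ lies in $\Gamma_0$ if and only if $s\beta_j=\beta_{j+1}$, that
is, if and only if its string is symmetric and $k=2j$. Hence
$|\Gamma_0|=str(\Gamma_1,\Gamma_2,\tau)$.

\begin{thm}\label{main}
Let $r$ be an $r$-matrix from the Belavin--Drinfeld list which satisfies
\eqref{sym}. Then there is a bijection
\[
\HBD\longrightarrow
\left(\frac{\F^{*}}{N_{\LL/\F}(\LL^{*})}\right)^{str(\Gamma_1,\Gamma_2,\tau)}.
\]
It sends the class of a twisted cocycle $X$ to
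\[
\left(\frac{x_i\,x_{n+1-i}}{x_{i+1}\,x_{n-i}}\bmod N\right)_{\alpha_i\in\Gamma_0},
\]
where $x_j$ is the first nonzero entry in the $j$-th column of $X$.
\end{thm}

\begin{proof}
If $u\in U$ and $\alpha\in\Gamma_0$, then $u_\alpha=\overline{u_\alpha}$ lies in
$\F^{*}$. So we have a homomorphism
\[
\nu:U\longrightarrow(\F^{*}/N)^{\Gamma_0},\qquad
\nu(u)=(u_\alpha\bmod N)_{\alpha\in\Gamma_0}.
\]
It is onto, since any element of $(\F^{*})^{\Gamma_0}$, extended by $1$ outside
$\Gamma_0$, lies in $U$. By Lemmas \ref{normal} and \ref{quot}, it remains to
show that $\Ker(\nu)=\pi(T)$.

Let $E\in T$ and $\alpha\in\Gamma_0$. By \eqref{flip},
$(\tau\alpha)(E)=(s\alpha)(S\overline ES)=1/\overline{\alpha(E)}$. Hence
$\pi(E)_\alpha=\alpha(E)\overline{\alpha(E)}\in N$, and $\pi(E)\in\Ker(\nu)$.

Conversely, let $u\in\Ker(\nu)$. For $\alpha\in\Gamma_0$ choose
$v_\alpha\in\LL^{*}$ with $v_\alpha\overline{v_\alpha}=u_\alpha$. The rest of
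$\Gamma_1$ splits into pairs $\{\alpha,\alpha'\}$. In each pair choose one
element $\alpha$ and put $v_\alpha=u_\alpha$, $v_{\alpha'}=1$. Then
$u=vv^{\dagger}$. By Lemma \ref{cent}(b), $v=\pi(D)$ for some
$D\in\diag(n,\LL)$. Now $DD^{\dagger}\in T$, and $u=\pi(DD^{\dagger})$ by
\eqref{equiv}.
\end{proof}

\begin{ex}
Let $n=3$, $\Gamma_1=\{\alpha_1\}$ and $\tau\alpha_1=\alpha_2$, the
Cremmer--Gervais case. The class of $X$ is $b=x_1x_3/x_2^2\bmod N$, and it is
represented by $J\,\diag(b,1,1)$. This ratio already occurs, for the diagonal
factor of a cocycle, in \cite[Lemma 2.4]{SP2}. The element of the Brauer group
attached to $X$ in \cite[Section 5]{SP} is thus the class of the quaternion
algebra $(d,\,x_1x_3/x_2^2)$.
\end{ex}

\begin{ex}
Over $\mathbb{R}$ the norms are the positive numbers, so there are
$2^{str(\Gamma_1,\Gamma_2,\tau)}$ classes. Over $\mathbb{C}((\hbar))$, with
$d=\hbar$, the squares and $-\hbar$ are norms and generate $\F^{*}$, so there is
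a single class.
\end{ex}

\begin{rem}
In the language of \cite{KPS}, $U/\pi(T)$ is the first Galois cohomology group
of the twisted centralizer. Indeed, $\pi$ presents that group as the kernel of
a surjection of quasi-trivial tori, which is a standard device in the theory of
algebraic tori. This interpretation was not used above.
\end{rem}

\section{Relations with the continuous parameter}\label{sec:cont}

We now check that Theorem \ref{main} covers every $r$-matrix whose twisted
cohomology is non-empty. The condition on $\tau$ is stated in
\cite[Proposition 4.4]{SP}, and a version of the condition on $r_0$ was found,
over $\mathbb{C}((\hbar))$, in \cite[Section 4]{KPS}.

\begin{prop}\label{nec}
If an $r$-matrix from the Belavin--Drinfeld list admits a twisted cocycle, then
it satisfies \eqref{sym}.
\end{prop}

\begin{proof}
We have $\Ad_A(r)=r^{21}$ for some $A\in GL(n,\Fb)$. Applying the bracket as in
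\eqref{h}, we get $AhA^{-1}=-h=ShS$. Hence $A=DS$ with $D$ diagonal. The
components of $\Ad_D\Ad_S(r)=r^{21}$ in $\mathfrak{h}\otimes\mathfrak{h}$ give
$\Ad_S(r_0)=r_0^{21}$. Since $\Ad_D$ only rescales the tensors
$e_\alpha\wedge e_{-\beta}$, the other components show that $\alpha\prec\beta$
if and only if $s\beta\prec s\alpha$. For simple roots, $\beta=\tau\alpha$ means
that $\beta$ is the immediate successor of $\alpha$ in the order $\prec$. So
$\beta=\tau\alpha$ if and only if $s\alpha=\tau s\beta$, which is the equality
$s\tau=\tau^{-1}s$.
\end{proof}

\begin{ex}
The second condition in \eqref{sym} does not follow from the first. Take $n=4$,
$\Gamma_1=\emptyset$ and
$r_0=\frac12\Omega_0+(E_{11}-E_{44})\wedge(E_{22}-E_{33})$. Then
$\Ad_S(r_0)=r_0\neq r_0^{21}$, and the twisted cohomology is empty.
\end{ex}

\begin{rem}
In \cite{KKPS2,KPS} twisted cocycles are defined directly by conditions of the
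form \eqref{coc}. (There $S$ is written on the other side, which makes no
difference, as $S$ normalizes $\Ker(\pi)$ when $s\tau=\tau^{-1}s$.) In Section
\ref{sec:main} the parameter $r_0$ served only to pass from Definition \ref{def}
to \eqref{coc}. With that definition, therefore, the same proof gives Theorem
\ref{main} for every $r_0$, under the sole hypothesis $s\tau=\tau^{-1}s$.
\end{rem}

\end{document}
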